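\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\proofend}{\hfill$\blacksquare$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof.} }{\proofend}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\Forb}{{\rm Forb}}
\newcommand{\val}{{\rm val}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\comp}{\overline}

\begin{document}

\title{On the complexity of the editing distance of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
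The editing distance from a graph $G$ to a class $\cP$ is the least
number of edge additions and deletions that turn $G$ into a member
of $\cP$. We determine, for every hereditary class $\cP$, how hard
it is to find this number within an additive error of
$n^{2-\delta}$, where $n=|V(G)|$. If $\cP$ is essentially the class
of split graphs, or consists essentially of edgeless or complete
graphs, then the degree sequence of $G$ gives such an approximation
for some $\delta>0$. For every other nontrivial hereditary class
the problem is NP-hard for all $\delta>0$. In particular, it is
NP-hard for the class of graphs with no induced copy of $H$,
whenever $H$ has at least three vertices. This extends the theorem
of Alon, Shapira and Sudakov from monotone to hereditary
properties.
\end{abstract}

\section{Introduction}
\label{intro}

How many adjacencies of a given graph must be changed before it
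acquires a given property? For graphs $G$ and $G'$ on the same
vertex set, let $|G\sd G'|$ be the number of pairs that are edges
in exactly one of them. The {\bf editing distance} from $G$ to a
property $\cP$ is
$$ \Dist(G,\cP)=\min\{|G\sd G'|:\ G'\in\cP,\ V(G')=V(G)\}. $$
A property is {\bf hereditary} if it is closed under isomorphism
and under taking induced subgraphs. We call it {\bf nontrivial} if
it contains arbitrarily large graphs but does not contain all
graphs. The basic example is $\Forb(H)$, the class of graphs
without an induced copy of $H$.

Axenovich, K\'ezdy and Martin~\cite{AKM}, motivated by metabolic
networks and consensus trees, asked for the value of
$\Dist(G,\Forb(H))$ for an arbitrary graph $G$. They bounded its
maximum over all $n$-vertex graphs in terms of the binary chromatic
number $\chi_B(H)$. Alon and Stav~\cite{AS1} then showed that, for
every hereditary property, a random graph of a suitable density
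attains this maximum asymptotically. Here we return to the question
for an individual graph $G$, and ask for which hereditary
properties it can be answered efficiently.

If vertices are deleted instead, the problem is NP-hard for every
nontrivial hereditary property, by a theorem of Lewis and
Yannakakis~\cite{LY}. In 1981, Yannakakis~\cite{Y} asked for
results of comparable generality for edges. Any such result must
have exceptions. A graph is {\bf split} if its vertices can be
partitioned into a clique and an independent set, and Hammer and
Simeone~\cite{HS} showed that the distance to the split graphs is
determined by the degree sequence. Hardness has mostly been proved
one class at a time; see the survey~\cite{CDFG}. Even for threshold
graphs it was not established until 2015~\cite{DDLS}.

The main general result concerns {\bf monotone} properties, which
are those closed under taking arbitrary subgraphs. Alon, Shapira
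and Sudakov~\cite{ASS} showed that the distance to such a property
can be approximated within $\epsilon n^2$ in polynomial time, and
noted that this extends to hereditary properties. For monotone
properties they also found exactly when one can do substantially
better.

\begin{theorem}[Alon, Shapira, Sudakov~\cite{ASS}]
\label{tASS}
Let $\cP$ be a nontrivial monotone property. If some bipartite
graph is not in $\cP$, then $\Dist(G,\cP)$ can be approximated
within $n^{2-\delta}$ in polynomial time for some $\delta>0$.
Otherwise, such an approximation is NP-hard for every $\delta>0$.
\end{theorem}

Alon and Stav~\cite{AS2} took up the hereditary case and proved
hardness of approximation for several families of hereditary
properties. Aravind, Sandeep and Sivadasan~\cite{ArSS} proved that
the exact value of $\Dist(G,\Forb(H))$ is NP-hard to compute
whenever $H$ has at least three vertices. Recent work extends
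Theorem~\ref{tASS} in another direction, to generalized Tur\'an
problems~\cite{CHLMX,GLS2}.

We settle the hereditary case completely. The answer depends on
four families of graphs. Write $K_t\cup E_t$ for a clique on $t$
vertices together with $t$ isolated vertices.

\begin{definition}
\label{dEASY}
A nontrivial hereditary property $\cP$ is {\bf easy} if, for some
$t$, it contains neither $K_{t,t}$ nor $\comp{K_{t,t}}$ and, in
addition, either
\begin{enumerate}
\item[(a)] $\cP$ contains all split graphs, or
\item[(b)] $\cP$ contains neither $K_t\cup E_t$ nor its complement.
\end{enumerate}
\end{definition}

Our main result consists of the next two theorems.

\begin{theorem}
\label{tHARD}
Let $\cP$ be a nontrivial hereditary property that is not easy.
Then, for every $\delta>0$, it is NP-hard to approximate
$\Dist(G,\cP)$ within an additive error of $n^{2-\delta}$, where
$n=|V(G)|$.
\end{theorem}

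\begin{theorem}
\label{tEASY}
If $\cP$ is easy, then there is a $\delta>0$ such that
$\Dist(G,\cP)$ can be approximated within $O(n^{2-\delta})$ in
linear time, using only the degree sequence of $G$.
\end{theorem}

The reductions are deterministic. We do not assume that $\cP$ has
finitely many minimal forbidden induced subgraphs, or even that it
is decidable. A nontrivial monotone property is easy exactly when
it omits a bipartite graph, so Theorem~\ref{tASS} is a special
case.

Theorem~\ref{tHARD} applies as soon as $\cP$ contains all complete
bipartite graphs, or all disjoint unions of two cliques. It thus
covers perfect, chordal, interval, comparability, line and unit
disk graphs, among many others. It also covers threshold graphs.
Since no graph on three vertices is an induced subgraph of both
$K_{t,t}$ and $\comp{K_{t,t}}$, we obtain the following for the
distance studied in~\cite{AKM}.

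\begin{corollary}
If $H$ has at least three vertices and $\delta>0$, then it is
NP-hard to approximate $\Dist(G,\Forb(H))$ within $n^{2-\delta}$.
\end{corollary}

As in~\cite{AA,ASS}, we hide an instance of {\sc Max-Cut} in a
pseudorandom graph. For a monotone property, an optimal editing of
the resulting graph is close to a multipartite graph. For a
hereditary property no such description is available, since the
solution may be, for instance, any geometric intersection graph of
a given kind. Our main new tool, Theorem~\ref{tSWITCH}, replaces
this description. It finds two interacting Boolean variables inside
any nondegenerate bipartite graph of finite VC-dimension. Most
other cases are reduced to this one by attaching large auxiliary
sets of vertices to the instance. The Regularity Lemma is not used.

Section~\ref{defs} contains definitions and the statements of our
tools. These tools and Theorem~\ref{tHARD} are proved in
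Section~\ref{proofs}. Section~\ref{easy} treats the easy
properties.

\section{Definitions and preliminary results}
\label{defs}

Fix a nontrivial hereditary property $\cP$. We call $\cP$ {\bf
hard} if it satisfies the conclusion of Theorem~\ref{tHARD}. In
error terms, $\delta\in(0,1)$ is a constant that may decrease from
line to line. Constants never depend on the input of an algorithm.

For distinct vertices of a graph $G$, we put $G(x,y)=1$ if $xy$ is
an edge and $G(x,y)=-1$ otherwise. A set of vertices is {\bf
homogeneous} if it is a clique or an independent set. A $2\times2$
matrix $(m_{ij})$ is {\bf nonadditive} if $m_{11}+m_{22}\neq
m_{12}+m_{21}$.

\begin{definition}
Disjoint vertex sets $A,A'$ form an {\bf $R$-universal} pair if
every bipartite graph with $R$ vertices on each side occurs as the
bipartite graph between a subset of $A$ and a subset of $A'$.
\end{definition}

If $(A,A')$ is not $R$-universal, then the neighborhoods of the
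vertices of $A$ shatter no set of $2R$ vertices of $A'$. The
packing bound for set systems of bounded VC-dimension therefore
gives the following.

\begin{lemma}[Haussler~\cite{H}]
\label{lPACK}
For every $R$ there is an integer $d=d(R)$ with the following
property. Let $(A,A')$ be a pair that is not $R$-universal, let
$\nu$ be a finitely supported probability measure on $A'$, and let
$0<\epsilon\leq1/2$. Then any set of vertices of $A$ whose
neighborhoods pairwise differ on sets of measure at least
$\epsilon$ has size at most $\epsilon^{-d}$.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{E}]
\label{lERDOS}
For all $t\geq2$ and $r$ there is a $\delta>0$ such that a
$t$-uniform hypergraph on $n$ vertices has $O(n^{t-\delta})$ edges
if it contains no complete $t$-partite hypergraph with parts of
size $r$.
\end{lemma}

The next two lemmas are standard, and we prove them in the
Appendix.

\begin{lemma}
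\label{lRAMSEY}
For all $R$ and $q$ there is an $R'$ with the following property.
If $(A,A')$ is an $R'$-universal pair in a graph whose vertices are
colored with $q$ colors, then some monochromatic homogeneous sets
$S\subseteq A$ and $S'\subseteq A'$ form an $R$-universal pair.
\end{lemma}

\begin{lemma}
\label{lRANDOM}
Fix $h\geq2$, and let $n$ be large. Suppose that we are given a
partition of an $n$-element set $V$ and a rational {\bf density}
$\theta(x,y)\in[0,1]$ for each pair in $V$. In polynomial time we
can construct a graph $G$ on $V$ such that the function
$\xi(x,y)={\bf 1}_{xy\in E(G)}-\theta(x,y)$, with $\xi(x,x)=0$,
has the following properties.
\begin{enumerate}
\item[(i)] $\xi(x,y)=0$ whenever $\theta(x,y)\in\{0,1\}$.
\item[(ii)] $|\sum_{y\in U}\prod_{x\in S}\xi(x,y)|\leq n^{2/3}$
whenever $1\leq|S|\leq h$ and $U$ is $V$ or a part of the
partition.
\item[(iii)] $|\sum_{x\in A,\,y\in A'}\xi(x,y)|\leq2n^{11/6}$ for
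all $A,A'\subseteq V$.
\item[(iv)] For every $R$ there is a $\delta>0$ such that, for any
graph on a subset of $V$ with no $R$-universal pair, the sum of
$\xi$ over its edges is $O(n^{2-\delta})$. The same bound holds for
any bipartite graph whose two sides do not form an $R$-universal
pair.
\end{enumerate}
\end{lemma}

For $p\in[0,1]$, put $\gamma_p(1)=1-p$, $\gamma_p(-1)=p$ and
$\gamma_p(0)=0$. Let $G$ be as in Lemma~\ref{lRANDOM}, and let $G'$
be any graph on $V$. The indicator of the event that $G$ and $G'$
differ at $xy$ equals
\begin{equation}
\label{eqEDIT}
\gamma_{\theta(x,y)}\bigl(G'(x,y)\bigr)+\xi(x,y)
-2\xi(x,y){\bf 1}_{xy\in E(G')}.
\end{equation}

The following objects are the types of Bollob\'as and
Thomason~\cite{BT}, or the colored regularity graphs of~\cite{AS1},
written as matrices.

\begin{definition}
A {\bf pattern} is a finite symmetric matrix $K$ with entries in
$\{-1,0,1\}$ and no zero on the diagonal. Its indices are called
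vertices. A vertex $u$ is {\bf black} if $K(u,u)=1$ and {\bf white}
otherwise. A pair $uv$ is {\bf gray} if $K(u,v)=0$. A {\bf map}
from a graph $H$ to $K$ is a function $\phi$ such that
$K(\phi(x),\phi(y))\in\{0,H(x,y)\}$ for all distinct $x,y\in V(H)$.
The pattern $K$ is {\bf admissible} if every graph that maps to $K$
is in $\cP$.
\end{definition}

\begin{fact}
\label{fPATTERN}
Admissibility is preserved by deleting a vertex, by duplicating a
vertex (that is, repeating its row and column), and by changing the
entry of a gray pair to $1$ or $-1$. For each $t$ there is an
$R(t)\geq2$ such that every inadmissible pattern on at most $t$
vertices receives a map from a graph $H\notin\cP$ with at most
$R(t)$ vertices.
\end{fact}

The last statement holds because there are finitely many such
patterns. We say that disjoint vertex sets $S_u$, $u\in J$, of a
graph $F$ {\bf $R$-realize} the pattern $J$ if the following holds.
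For every graph $H$ on at most $R$ vertices and every map $\phi$
from $H$ to $J$, there is an induced copy of $H$ in $F$ in which
each vertex $x$ lies in $S_{\phi(x)}$. For example, the sets $S,S'$
of Lemma~\ref{lRAMSEY} $R$-realize a gray pair.

\begin{definition}
Let $C$ be an admissible pattern, possibly empty. An {\bf
extension} of $C$ is an admissible pattern $C+J$ containing $C$,
where $J$ is the pattern on the new vertices. The {\bf row} of a
vertex is the vector in $\{-1,0,1\}^C$ of its entries to $C$. A row
is {\bf feasible} if it belongs to a new vertex of some extension.
We write $\rho_c$ for the row of $c\in C$. The vertex $c$ is {\bf
rigid} if, in every extension $C+J$ whose new vertices all have row
$\rho_c$, all entries of $J$ equal $C(c,c)$.
\end{definition}

\begin{definition}
\label{dFRAME}
A {\bf frame} consists of an admissible pattern $C$, positive
rational {\bf weights} $\mu(c)$ for $c\in C$, and two rational {\bf
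targets} $p_1,p_2:C\to[0,1]\setminus\{1/2\}$. The {\bf cost} of a
row $\tau$ for the target $p_j$ is
$$ \sum_{c\in C}\mu(c)\,\gamma_{p_j(c)}(\tau(c)). $$
Let $\kappa_j$ be the least cost of a feasible row, and call the
feasible rows of that cost {\bf $j$-optimal}. We require that
either $\kappa_1=\kappa_2=0$ or all vertices of $C$ are rigid.

A graph or pattern is {\bf labeled} if each vertex has label $1$ or
$2$. The {\bf link} of the frame is the class of labeled patterns
$J$ for which there is an extension $C+J$ in which every vertex of
label $j$ has a $j$-optimal row.
\end{definition}

Our first tool reduces editing to the link to editing to $\cP$.

\begin{theorem}
\label{tFRAME}
Fix a frame and an integer $t\geq2$. There are constants $R$ and
$\delta>0$, and a polynomial-time algorithm that turns a labeled
graph $F$ on $N$ vertices, $N$ large, into a graph $G$ on
$\Theta(N)$ vertices and a number $D$ with the following
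properties.
\begin{enumerate}
\item[(a)] If a graph $F'$ on $V(F)$ has a label-preserving map to
a member of the link, then
$$ \Dist(G,\cP)\leq D+|F\sd F'|+O(N^{2-\delta}). $$
\item[(b)] There are a graph $F'$ on $V(F)$, a set $B\subseteq
V(F)$, and a $j$-optimal row for each vertex of label $j$ outside
$B$, such that
$$ \Dist(G,\cP)\geq D+|F\sd F'|+2N|B|-O(N^{2-\delta}). $$
Moreover, suppose that sets $S_u$ $R$-realize in $F'-B$ a pattern
$J$ on at most $t$ vertices, and that all vertices of $S_u$ have
the same row $\tau_u$. Then $J$, with the rows $\tau_u$, gives an
extension of $C$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $M$ be a bipartite graph, possibly infinite, with sides $X$ and
$Y$. A {\bf linear function} on $X$ is a finite rational linear
combination of the functions $M(\cdot,y)$, $y\in Y$. A {\bf switch}
in $X$ is a pair $(X_-,X_+)$ of nonempty sets such that $X_-\cup
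X_+$ is the set of maximizers of a linear function, and such that,
for some $a\in Y$, the function $M(\cdot,a)$ equals $-1$ on $X_-$
and $1$ on $X_+$. Switches in $Y$ are defined symmetrically.
\end{definition}

\begin{theorem}
\label{tSWITCH}
Suppose that $(X,Y)$ is not $R$-universal for some $R$, and that
the matrix $(M(x,y))_{x\in X,y\in Y}$ has a nonadditive $2\times2$
submatrix. Then there are switches $(X_-,X_+)$ and $(Y_-,Y_+)$ such
that $M$ is constant on each of the four sets $X_\pm\times Y_\pm$
and the four values form a nonadditive matrix.
\end{theorem}

Together, these two theorems give a criterion for hardness.

\begin{theorem}
\label{tLINK}
Suppose that no member of the link of some frame has a gray pair,
and that some member has a nonadditive $2\times2$ submatrix whose
rows have label $1$ and whose columns have label $2$. Then $\cP$ is
hard.
\end{theorem}

\section{The proofs}
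\label{proofs}

\subsection{Proof of Theorem~\ref{tFRAME}}

Let $R=R(|C|+t)$. If $C$ is empty, take $G=F$, $D=0$ and
$B=\emptyset$, and in (b) let $F'$ be a closest member of $\cP$. So
assume that $C$ is nonempty, and scale the weights to integers.

We choose constants in the following order: $\epsilon$ small,
$\eta$ much smaller, and an integer $\lambda$ large. Put $Z=V(F)$
and $L=\lambda N$. For each $c\in C$ take a new set $V_c$ of
$\mu(c)L$ vertices, and let $n$ be the total number of vertices.
Note that $n/L$ is bounded independently of $\lambda$. We prescribe
the following densities.
\begin{itemize}
\item Between $V_c$ and $V_{c'}$, where possibly $c=c'$, the
density is $(1+C(c,c'))/2$.
\item Between a vertex of $Z$ of label $j$ and $V_c$, it is
$p_j(c)$.
\item Inside $Z$, it is $1$ on the edges of $F$ and $0$ elsewhere.
\end{itemize}
Let $G$ be given by Lemma~\ref{lRANDOM} with $h=R$. Let
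$D=L\sum_{x\in Z}\kappa_{j(x)}$, where $j(x)$ is the label of $x$.

For (a), let $F'$ map to $J$, where $C+J$ is an extension as in
Definition~\ref{dFRAME}. Replace $F$ by $F'$. Whenever the image of
$x\in Z$ has a nonzero entry at $c$, give that sign to all pairs
between $x$ and $V_c$. The resulting graph maps to $C+J$, so it is
in $\cP$. By Lemma~\ref{lRANDOM}(ii), we have made $|F\sd
F'|+D+O(N^{5/3})$ changes.

For (b), let $G'\in\cP$ be closest to $G$, and put $F'=G'[Z]$. We
can make $G$ map to $C$ by changing only pairs that meet $Z$. Hence
\begin{equation}
\label{eqFEW}
|G\sd G'|\leq Nn.
\end{equation}
We say that a vertex $x$ {\bf follows} the row $\tau$ if the
following holds for each $c\in C$.
\begin{itemize}
\item If $\tau(c)\neq0$, then $G'(x,v)=\tau(c)$ for all but at most
$\epsilon|V_c|$ vertices $v\in V_c\setminus\{x\}$.
\item If $\tau(c)=0$, then the density between $x$ and $V_c$ lies
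in $(0,1)$, and $G'(x,v)=G(x,v)$ for all but at most
$\epsilon|V_c|$ vertices $v\in V_c\setminus\{x\}$.
\end{itemize}
Let $V_c'$ be the set of vertices of $V_c$ that follow $\rho_c$,
and let $b=\sum_c|V_c\setminus V_c'|$. At least $b\epsilon L/2$
pairs inside $\bigcup_cV_c$ were changed. For large $\lambda$,
(\ref{eqFEW}) therefore gives $b\leq\epsilon L$.

\begin{claim}
\label{cEXTEND}
Suppose that sets $S_u\subseteq V(G)$ $R$-realize in $G'$ a pattern
$J$ on at most $t$ vertices, and that all vertices of $S_u$ follow
$\tau_u$. Then $J$, with the rows $\tau_u$, gives an extension of
$C$.
\end{claim}

\begin{proof}
By Fact~\ref{fPATTERN}, it suffices to find in $G'$ an induced copy
of each graph $H$ on at most $R$ vertices that maps to $C+J$. First
embed the preimage of $J$ in the sets $S_u$. Then embed the other
vertices one at a time, placing each preimage of $c$ in $V_c'$.

When we place a vertex in $V_c'$, each earlier vertex follows a row
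whose entry at $c$ is either $0$ or the required sign. Choose
$\alpha\in(0,1/2]$ so that all densities other than $0$ and $1$ lie
in $[\alpha,1-\alpha]$. By Lemma~\ref{lRANDOM}(ii), at least
$(\alpha^R-o(1))|V_c|$ vertices of $V_c$ have, in $G$, the required
adjacencies to those earlier vertices whose entry is $0$. At most
$(R+1)\epsilon|V_c|+R$ of them are outside $V_c'$, are already
used, or have a wrong adjacency in $G'$. Thus a choice remains if
$\epsilon\leq\alpha^R/(2R+2)$.
\end{proof}

\begin{claim}
\label{cCLASSIFY}
With $O(1)$ exceptions, every $x\in Z$ of label $j$ either follows
a $j$-optimal row or lies in at least $(\kappa_j+\eta)L$ changed
pairs with $\bigcup_cV_c$.
\end{claim}

\begin{proof}
Let $f_x$ be the indicator of the neighborhood of $x$ in $G'$. For
$c\in C$, call a sign $\pm1$ {\em available} if $G'(x,\cdot)$ takes
that value on at least $\eta|V_c|$ vertices of $V_c$. Call $0$
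available if the mean of $\xi(x,\cdot)f_x$ on $V_c$ is at least
$\eta$; this forces $0<p_j(c)<1$. Let $\tau_x(c)$ be the available
value that minimizes $\gamma_{p_j(c)}$, and let $m_c$ be this
minimum. Let $e_c$ be the proportion of changed pairs between $x$
and $V_c$.

If $\tau_x(c)=0$, then $m_c=0$. Otherwise $0$ is not available. Let
$\pi_c$ then be the proportion of $V_c$ on which
$G'(x,\cdot)=-\tau_x(c)$. By (\ref{eqEDIT}),
$$ e_c\geq m_c+\pi_c(1-2m_c)-3\eta. $$
Here $m_c\neq1/2$, and $\pi_c<\eta$ if $m_c>1/2$. In all cases,
$e_c\geq m_c-4\eta$.

Suppose that $\tau_x$ is feasible and that
$\sum_c\mu(c)e_c<\kappa_j+\eta$. Then $\tau_x$ costs at most
$\kappa_j+O(\eta)$, where the implied constant depends only on the
frame. There are finitely many rows, so $\tau_x$ is $j$-optimal if
$\eta$ is small. It follows that $e_c\leq m_c+O(\eta)$ for each
$c$. Hence $e_c=O(\eta)$ when $\tau_x(c)=0$, and $\pi_c=O(\eta)$
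otherwise. Thus $x$ follows $\tau_x$.

It remains to show that a row $\tau$ is feasible if $\tau_x=\tau$
for sufficiently many $x$. Fix $c\in C$ and an integer $r$. We
first show that any large enough constant number of such vertices
include $r$ with the following property, for some $\beta>0$
depending only on $r$ and $\eta$:
\begin{enumerate}
\item[$(*)$] If $\tau(c)\neq0$, then at least $\beta|V_c|$ vertices
of $V_c$ have sign $\tau(c)$ to all $r$ of them in $G'$. If
$\tau(c)=0$, then each of the $2^r$ possible neighborhoods among
them belongs to at least $\beta|V_c|$ vertices of $V_c$.
\end{enumerate}
For $\tau(c)\neq0$, this follows by averaging over $r$-subsets and
using convexity.

Let $\tau(c)=0$, and put $q=\lceil8/\eta^2\rceil$. Suppose that
$f_x$ differs from $f_{x'}$ on less than an $\eta/2$ proportion of
$V_c$ for $q$ of our vertices $x'$. For each of them, the mean of
$\xi(x',\cdot)f_x$ is at least $\eta/2$. The Cauchy--Schwarz
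inequality and Lemma~\ref{lRANDOM}(ii) give $q^2\eta^2/4\leq
q+o(1)$, which is false. So we can greedily select
$\ell=\lfloor(\eta/4)^{-d(2^r)}\rfloor+1$ vertices whose
neighborhoods pairwise differ on at least an $\eta/2$ proportion of
$V_c$. These neighborhoods divide $V_c$ into at most $2^\ell$
atoms. Discard the atoms of proportion less than
$\beta=\eta2^{-\ell-2}$. On the remainder, the neighborhoods still
differ in proportion at least $\eta/4$. By Lemma~\ref{lPACK}, the
selected vertices and the remainder form a $2^r$-universal pair.
This gives $(*)$.

Property $(*)$ passes to subsets. Apply it to each $c$ in turn, and
then apply Ramsey's theorem. We obtain a homogeneous set $S$ of $R$
vertices that satisfies $(*)$ for all $c$, with $\beta$ independent
of $\lambda$. Add to $C$ a vertex $u$ with row $\tau$, black if $S$
is a clique and white otherwise. Let $H$ be a graph on at most $R$
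vertices that maps to this pattern, and embed the preimage of $u$
in $S$. Suppose that $s$ vertices of $H$ remain. By $(*)$, each of
them has at least $\beta L$ candidates in its set $V_c$ with the
correct adjacencies to the embedded vertices.

Apply Lemma~\ref{lRANDOM}(iii) to one pair of these $s$ vertices at
a time. It shows that at least $2^{-s^2}(\beta L)^s-o(n^s)$ choices
of distinct candidates have the correct adjacencies among
themselves in $G$. By (\ref{eqFEW}), at most $s^2Nn^{s-1}$ choices
contain a changed pair. For large $\lambda$ some choice survives,
so $H$ is an induced subgraph of $G'$. By Fact~\ref{fPATTERN},
$\tau$ is feasible.
\end{proof}

Let $B$ be the set of vertices $x\in Z$ that follow no
$j(x)$-optimal row. Assign to every other vertex of $Z$ such a row
that it follows. Claim~\ref{cEXTEND} gives the last assertion of
(b).

\begin{claim}
\label{cCOST}
Let $A$ be the set of vertices of label $j$ with assigned row
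$\tau$. Let $c\in C$ and $m=\gamma_{p_j(c)}(\tau(c))$. Then at
least $m|A||V_c'|-O(N^{2-\delta})$ pairs between $A$ and $V_c'$
were changed.
\end{claim}

\begin{proof}
We may assume that $m>0$. Then $\kappa_j>0$, so $c$ is rigid.
Suppose that homogeneous sets $S\subseteq A$ and $S'\subseteq V_c'$
$R$-realize in $G'$ a pair with entry $e$. Claim~\ref{cEXTEND}
gives an extension by vertices $u,v$ with rows $\tau,\rho_c$ and
with entry $e$ between them. By rigidity, $v$ has the color of $c$,
so we may delete $c$ and put $v$ in its place. Hence the row
obtained from $\tau$ by changing $\tau(c)$ to $e$ is feasible.
Since $\tau$ is optimal, $\gamma_{p_j(c)}(e)\geq m$.

In particular $e\neq0$. By Lemma~\ref{lRAMSEY}, the pair $(A,V_c')$
is not $R'$-universal in $G'$, for some constant $R'$. By
(\ref{eqEDIT}) and Lemma~\ref{lRANDOM}, the number of changes is
$$ \sum_{x\in A,\,v\in V_c'}\gamma_{p_j(c)}\bigl(G'(x,v)\bigr)
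+O(N^{2-\delta}). $$
If $m<1/2$, then each term is at least $m$. If $m>1/2$, then also
$e\neq-\tau(c)$. By Ramsey's theorem, the pairs of sign $-\tau(c)$
then contain no $K_{r,r}$, for some constant $r$. By
Lemma~\ref{lERDOS}, there are $O(N^{2-\delta})$ such pairs.
\end{proof}

We now add up the changes inside $Z$, those inside $\bigcup_cV_c$,
and those between the two sets. Claims~\ref{cCLASSIFY}
and~\ref{cCOST} give
$$ |G\sd G'|\geq|F\sd F'|+\frac{b\epsilon L}{2}
+\bigl(D+\eta L|B|-bN\bigr)-O(N^{2-\delta}). $$
Since $\lambda\geq2/\eta\geq2/\epsilon$, this proves (b). \proofend

\subsection{Proof of Theorem~\ref{tSWITCH}}

Let $d=d(R)$ be as in Lemma~\ref{lPACK}. We use two ways of
producing switches, each of which also applies with $X$ and $Y$
interchanged.

First, let $A\subseteq Y$ be finite, and let $\Pi(A)$ be the convex
hull of the vectors $(M(x,y))_{y\in A}$, $x\in X$. These vectors
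have entries $\pm1$, so all of them are vertices of $\Pi(A)$.
Hence, for any edge of $\Pi(A)$, the two subsets of $X$ that
correspond to its ends form a switch.

Second, let $(X_-,X_+)$ be a switch, given by a linear function $f$
and a vertex $a$. Let $x_0\in X_-\cup X_+$ and
$A=\{y_1,\ldots,y_\ell\}\subseteq Y$. The function
$g(x)=\sum_i2^iM(x_0,y_i)M(x,y_i)$ is maximized at $x_0$, and its
value determines the neighborhood of $x$ in $A$. Let $X_\pm'$ be
the set of maximizers of $g$ within $X_\pm$. Choose $\lambda$ so
that $g+\lambda M(\cdot,a)$ takes the same value on $X_-'$ and
$X_+'$. Linear functions take finitely many values. So for large
$\Lambda$, the set of maximizers of $\Lambda f+g+\lambda
M(\cdot,a)$ is $X_-'\cup X_+'$. Thus $(X_-',X_+')$ is a switch, one
of its sides contains $x_0$, and $M(\cdot,y)$ is constant on each
side for every $y\in A$. We say that we have {\bf refined} the
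switch by $A$ at $x_0$.

A vertex $y$ {\bf splits} a subset of $X$ if $M(\cdot,y)$ is not
constant on it. It splits a switch if it splits one of the two
sides.

\step{Step 1: an initial switch.}
Choose $y',y''\in Y$ such that $M(\cdot,y')-M(\cdot,y'')$ is not
constant. The graph of a polytope is connected, so this difference
changes along some edge of $\Pi(\{y',y''\})$. The switch given by
this edge is split by neither $y'$ nor $y''$, and
\begin{equation}
\label{eqSTART}
M(X_+,y')-M(X_-,y')\neq M(X_+,y'')-M(X_-,y'').
\end{equation}
Refinement changes none of these four values. Put $r=8^d$,
$\zeta=2^{-r-3}$ and $\epsilon=\zeta/3$.

\step{Step 2: a random switch that is rarely split.}
We find a finitely supported probability distribution on iterated
refinements $(X_-^\omega,X_+^\omega)$ of the initial switch such
that every $y\in Y$ splits the switch with probability at most
$\epsilon$. The argument is modeled on Keisler's construction of
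smooth measures~\cite{K}.

Start with the initial switch. Suppose that at stage $i$ some $y_i$
splits the current random switch with probability greater than
$\epsilon$. Choose $\sigma_i\in\{-,+\}$ such that $y_i$ splits side
$\sigma_i$ with probability greater than $\epsilon/2$. Refine each
switch by $\{y_i\}$. Whenever side $\sigma_i$ is split, do this at
a neighbor or at a nonneighbor of $y_i$ in that side, each with
probability $1/2$.

After any number of stages, fix $\sigma$ and choose a vertex from
side $\sigma$ of each switch. This defines a probability measure on
$X$. Let $i<j$ and $\sigma_i=\sigma_j=\sigma$. Before stage $j$,
the value of $M(\cdot,y_i)$ on side $\sigma$ was already fixed.
With probability greater than $\epsilon/2$, the value of
$M(\cdot,y_j)$ was then chosen by a fair coin. So the neighborhoods
of $y_i$ and $y_j$ differ on a set of measure at least
$\epsilon/4$. By Lemma~\ref{lPACK}, the process stops after at most
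$2(\epsilon/4)^{-d}$ stages.

\step{Step 3: a long edge.}
Choose $x_\pm^\omega\in X_\pm^\omega$ for each outcome $\omega$,
and let $A$ be the set of chosen vertices. For $y\in Y$, put
$$ \Delta_y(\omega)=\tfrac12\bigl(M(x_+^\omega,y)
-M(x_-^\omega,y)\bigr)\in\{-1,0,1\}. $$
This is a linear function of the vertex of $\Pi=\Pi(A)$ that
corresponds to $y$, so $\Delta_w$ is defined for all $w\in\Pi$. We
claim that $\Pi$ has an edge $vv'$ with
$\Pr(\Delta_v\neq\Delta_{v'})\geq\zeta$.

Suppose not. By (\ref{eqSTART}), $\Delta_{y'}$ and $\Delta_{y''}$
are distinct integer constants. So there is a point $w\in\Pi$ for
which $\Delta_w$ is a constant $c\in\{-1/2,1/2\}$. We construct
vertices $v_1,\ldots,v_{r+1}$ of $\Pi$ such that
$\Ex|\Delta_{v_i}-\Delta_{v_j}|\geq1/4$ for $i\neq j$. Given
$v_1,\ldots,v_\ell$ with $\ell\leq r$, consider the affine
functions
$$ \varphi_i(v)=\Ex\bigl[(\Delta_v-c)\,
{\rm sign}(\Delta_{v_i}-c)\bigr],\qquad 1\leq i\leq\ell. $$
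We have $\varphi_i(v_i)\geq1/2$ and $\varphi_i(w)=0$. Thus the
polytope $\Pi\cap\{\varphi_1=\cdots=\varphi_\ell=0\}$ is nonempty,
and any vertex of it lies in a face $\Phi$ of $\Pi$ of dimension at
most $\ell$. Some set of at most $\ell$ coordinates determines the
points of $\Phi$, so $\Phi$ has at most $2^\ell$ vertices. Its
graph is connected, and each $\varphi_i$ changes by at most
$2\zeta$ along an edge. Since each $\varphi_i$ vanishes somewhere
on $\Phi$, we get $|\varphi_i|\leq2^{\ell+1}\zeta\leq1/4$ on
$\Phi$. Let $v_{\ell+1}$ be any vertex of $\Phi$. Then
$$ \Ex|\Delta_{v_i}-\Delta_{v_{\ell+1}}|\geq
\varphi_i(v_i)-\varphi_i(v_{\ell+1})\geq1/4, $$
as required.

Let $\nu$ be the distribution of $x_\sigma^\omega$, where $\sigma$
is an independent uniform sign. The $v_i$ correspond to $8^d+1$
vertices of $Y$ whose neighborhoods pairwise differ in
$\nu$-measure at least $1/8$. This contradicts Lemma~\ref{lPACK}
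and proves the claim. Let $(Y_-,Y_+)$ be the switch given by the
edge $vv'$.

\step{Step 4: making $M$ constant.}
For $y\in Y$, let $\Omega(y)$ be the set of outcomes whose switch
is split by $y$. Choose $y_-\in Y_-$ with $\Omega(y_-)$ maximal
under inclusion. For each $\omega\in\Omega(y_-)$, take two vertices
of $X$ that witness the splitting. Refine $(Y_-,Y_+)$ at $y_-$ by
the set of all these witnesses. Every $y$ in the new $Y_-$ has
$\Omega(y)\supseteq\Omega(y_-)$, and hence $\Omega(y)=\Omega(y_-)$.
Now do the same with a vertex $y_+$ of the new $Y_+$. This can only
shrink $Y_-$ further.

Since $\zeta>2\epsilon$, there is an outcome
$\omega\notin\Omega(y_-)\cup\Omega(y_+)$ with
$\Delta_v(\omega)\neq\Delta_{v'}(\omega)$. No vertex of $Y_-\cup
Y_+$ splits $(X_-^\omega,X_+^\omega)$, and
$M(x_\pm^\omega,\cdot)$ is constant on each of $Y_-$ and $Y_+$. So
$M$ is constant on the four products. The four values are
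nonadditive because $\Delta_v(\omega)\neq\Delta_{v'}(\omega)$.
\proofend

\subsection{Proof of Theorem~\ref{tLINK}}

Let $\cG$ be the hereditary class of labeled graphs obtained from
members of the link by forgetting the diagonal. There is an $R_0$
such that no graph in $\cG$ has an $R_0$-universal pair. Indeed,
suppose otherwise, and color the vertices by label and row.
Lemma~\ref{lRAMSEY} gives, inside a member $J$ of the link, two
monochromatic sets that $R(|C|+2)$-realize a gray pair $J'$. Every
graph on at most $R(|C|+2)$ vertices that maps to $C+J'$ also maps
to $C+J$. So $J'$ is in the link, a contradiction.

\step{The gadget.}
We build a chain $M_1\subseteq M_2\subseteq\cdots$ of induced
subgraphs in $\cG$, as in the usual construction of an
existentially closed model. Let $M_1$ contain the given nonadditive
submatrix. For vertices $x,y$ outside $M_i$ with labels $1,2$, the
{\bf record} of $(x,y)$ over $M_i$ consists of their two
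neighborhoods in $M_i$ and the sign of $xy$. Choose $M_{i+1}\in\cG$
containing $M_i$ with as many distinct records over $M_i$ as
possible. Then:
\begin{enumerate}
\item[$(**)$] If a graph in $\cG$ contains $M_{i+1}$, then each of
its records over $M_i$ already occurs in $M_{i+1}$.
\end{enumerate}

Let $M$ be the union of the chain, and let $X$ and $Y$ be its two
label classes. Apply Theorem~\ref{tSWITCH} to the bipartite graph
between them. Let the switch $(X_-,X_+)$ be given by $f$ and $a\in
Y$, and let $(Y_-,Y_+)$ be given by $g$ and $b\in X$. We may assume
that $f$ and $g$ have integer coefficients. Let $f^*$ and $g^*$ be
their maxima, and choose $x_\pm\in X_\pm$ and $y_\pm\in Y_\pm$. For
$\sigma,\sigma'\in\{-1,1\}$, the value of $M$ on $X_\sigma\times
Y_{\sigma'}$ can be written as
$\alpha_0+\alpha_1\sigma+\alpha_2\sigma'+\alpha_3\sigma\sigma'$,
with $\alpha_3\neq0$. So the function
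$$ \psi(x,y)=\frac{M(x,y)-\alpha_0-\alpha_1M(x,a)
-\alpha_2M(b,y)}{\alpha_3} $$
equals $\sigma\sigma'$ on $X_\sigma\times Y_{\sigma'}$. Its
coefficients are integers, since either all $\alpha_i$ are
$\pm1/2$, or $\alpha_3=\pm1$ and the others vanish. Choose $i$ so
that $M_i$ contains $a,b,x_\pm,y_\pm$ and all vertices used in $f$
and $g$. Put $Q=M_{i+1}$ and $t=|V(Q)|+2$.

\step{A weighted instance.}
It is NP-hard to decide whether a graph $\Gamma$ with $m$ edges and
no isolated vertices has a cut with at least $\ell$ edges, where
$\ell\leq m$~\cite{GJS}. Let $I$ consist of $V(Q)$, a vertex $x_v$
of label $1$ for each $v\in V(\Gamma)$, and a vertex $y_e$ of label
$2$ for each $e\in E(\Gamma)$. Orient $\Gamma$ arbitrarily. For a
graph $T$ on $I$, evaluate $f$, $g$ and $\psi$ using the
adjacencies of $T$, and put
\begin{align*}
\val(T)={}&\Lambda^2\sum_{\{q,q'\}\subseteq V(Q)}
\bigl(Q(q,q')T(q,q')-1\bigr)\\
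&+\Lambda\sum_v\bigl(f(x_v)-f^*\bigr)
+\Lambda\sum_e\bigl(g(y_e)-g^*\bigr)\\
&+\sum_{e=uv}\bigl(\psi(x_u,y_e)-\psi(x_v,y_e)\bigr)-2\ell.
\end{align*}
Here $\Lambda$ is a large constant integer multiple of $m$. Each of
the last three sums is $O(m)$.

Suppose that $\Gamma$ has a cut with at least $\ell$ edges. Give
$Q$ a diagonal that makes it a member of the link. Let each $x_v$
be a duplicate of $x_-$ or $x_+$, according to the side of $v$, and
let each $y_e$ be a duplicate of the better of $y_-$ and $y_+$. We
obtain a member $J$ of the link on $I$ with $\val(J)\geq0$.

Conversely, suppose that $\val(T)\geq0$ and that all $t$-vertex
induced subgraphs of $T$ are in $\cG$. The first sum forces $T$ to
agree with $Q$. By $(**)$, each pair $(x_v,y_e)$ then has the same
record over $M_i$ as some pair in $X\times Y$. Thus $f(x_v)\leq
f^*$ and $g(y_e)\leq g^*$, and the choice of $\Lambda$ forces
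equality throughout. Consequently
$\psi(x_v,y_e)=T(x_v,a)T(b,y_e)$. The signs $T(x_v,a)$ therefore
define a cut with at least $\ell$ edges.

\step{Removing the weights.}
Write $\val(T)=w_0+\sum w_{uv}T(u,v)$, where the sum is over the
pairs in $I$. The coefficients are integers, and
$W=|w_0|+\sum|w_{uv}|$ is polynomial in $m$. Replace each $u\in I$
by a set $Z_u$ of $N_0$ vertices with the same label, and put
$N=|I|N_0$. Let $F$ be given by Lemma~\ref{lRANDOM}, with density
$1/2+w_{uv}/(4W)$ between $Z_u$ and $Z_v$ and density $1/2$ inside
each $Z_u$.

Given a graph $F''$ on $V(F)$, choose a vertex from each $Z_u$
uniformly and independently, and let $T$ be the graph that they
induce. Suppose that the edges of $F''$ lie in an induced subgraph
with no $R'$-universal pair, for a constant $R'$. Then
(\ref{eqEDIT}) and Lemma~\ref{lRANDOM} give
\begin{equation}
\label{eqVAL}
|F\sd F''|=D'-\frac{N_0^2}{4W}\,\Ex\,\val(T)+O(N^{2-\delta}),
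\qquad D'=\frac12\binom N2+\frac{w_0N_0^2}{4W}.
\end{equation}
Apply Theorem~\ref{tFRAME} to $F$ to obtain $G$ and $D$.

If $\Gamma$ has the required cut, take for $F''$ the blow-up of $J$
on the sets $Z_u$. This graph is in $\cG$, so (\ref{eqVAL}) and
part (a) give
\begin{equation}
\label{eqYES}
\Dist(G,\cP)\leq D+D'+O(N^{2-\delta}).
\end{equation}

Suppose that $\Gamma$ has no such cut, and take $F'$ and $B$ from
part (b). Let $F''$ be $F'$ with all edges meeting $B$ deleted, so
that $|F'\sd F''|\leq N|B|$. The link has no gray pair. By
Lemma~\ref{lRAMSEY} and part (b), $F'-B$ therefore has no
$R'$-universal pair for some constant $R'$, and (\ref{eqVAL})
applies.

Fix $t$ elements of $I$, a graph $T'\notin\cG$ on them, and a row
for each of them. Consider the transversals of the corresponding
sets $Z_u\setminus B$ that induce $T'$ and have these rows. They
form a $t$-uniform hypergraph. If it contained a large complete
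$t$-partite hypergraph, then homogeneous subsets of the parts would
$R$-realize $T'$ with some diagonal. Part (b) would then give
$T'\in\cG$. So by Lemma~\ref{lERDOS}, there are $O(N_0^{t-\delta})$
such transversals.

Thus, except with probability $|B|/N_0+O(|I|^tN_0^{-\delta})$, all
$t$-vertex induced subgraphs of $T$ are in $\cG$, in which case
$\val(T)\leq-1$. Always $\val(T)\leq W$. Hence
$$ \Ex\,\val(T)\leq-1+2W\bigl(|B|/N_0+O(|I|^tN_0^{-\delta})\bigr).
$$
We substitute this into (\ref{eqVAL}) and use part (b). The terms
involving $B$ add up to $(2N-N-N_0/2)|B|\geq0$, so
\begin{equation}
\label{eqNO}
\Dist(G,\cP)\geq D+D'+\frac{N_0^2}{4W}-O(|I|^tN^{2-\delta}).
\end{equation}

Given $\delta_0>0$, let $N_0$ be a sufficiently large fixed power
of $m$. For large $m$, the gap between (\ref{eqYES}) and
(\ref{eqNO}) exceeds $2|V(G)|^{2-\delta_0}$. The construction takes
polynomial time, so $\cP$ is hard. \proofend

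\subsection{Proof of Theorem~\ref{tHARD}}

We assume that $\cP$ is not hard and show that it is easy. Both
notions are invariant under complementing all graphs of $\cP$.

Call a pattern {\bf constant} if all its entries are equal. A
nonconstant pattern $J$ with no gray pair has vertices $u,v$ with
$J(u,u)=-J(u,v)$. Its submatrix on $\{u,v\}\times\{u,v\}$ is
nonadditive. By duplicating $u$ and $v$, we deduce from
Theorem~\ref{tLINK}:
\begin{enumerate}
\item[(A)] If a frame has $p_1=p_2$ and its link has no gray pair,
then every member of the link is constant.
\end{enumerate}

The {\bf cell} of a feasible row $\tau$ over $C$ is the class of
patterns $J$ that give an extension of $C$ when all their vertices
receive the row $\tau$. Let $p^\tau(c)$ be $1$, $0$ or $1/3$,
according as $\tau(c)$ is $1$, $-1$ or $0$. A row has cost zero for
the target $p^\tau$ exactly when it is obtained from $\tau$ by
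changing some entries to $0$. By Fact~\ref{fPATTERN}, the link of
the frame with unit weights and $p_1=p_2=p^\tau$ is the cell of
$\tau$, with arbitrary labels. Hence:
\begin{enumerate}
\item[(B)] If no member of a cell has a gray pair, then every
member is constant.
\end{enumerate}

Let $k$ be the largest order of an admissible pattern in which all
pairs are gray. It is finite because $\cP$ omits a graph, and
positive by Ramsey's theorem. For $\cP=\Forb(H)$, it equals
$\chi_B(H)-1$.

\step{Case 1: $k=1$.}
Apply (B) with $C$ empty. The four nonconstant two-vertex patterns
without a gray pair are inadmissible. So for large $t$, the
property $\cP$ omits $K_{t,t}$, $K_t\cup E_t$ and their
complements. Thus $\cP$ is easy.

\step{Case 2: some admissible pattern $C$ of order $k$, with all
pairs gray, has two vertices of the same color.}
By complementation, we may assume that two vertices $c_1,c_2$ are
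white. For each $c\in C$, the cell of the zero row over $C-c$ has
no gray pair, by the maximality of $k$. Any new vertices with row
$\rho_c$ form, together with $c$, a member of this cell. By (B),
$c$ is rigid.

Give weight $1$ to $c_1$ and $c_2$ and weight $2$ to the other
vertices, and let both targets be identically $1/3$. The zero row
is infeasible, so the optimal rows are exactly $\rho_{c_1}$ and
$\rho_{c_2}$. Apply Theorem~\ref{tFRAME} with $t=2$ and all labels
equal to $1$. Every bipartite graph maps to a member of the link.
In part (b), the two rows divide $F'-B$ into two classes. By
rigidity and Ramsey's theorem, neither class contains $K_{r,r}$ as
a subgraph, for some constant $r$. By Lemma~\ref{lERDOS}, $F'$ can
be made bipartite by deleting $N|B|+O(N^{2-\delta})$ edges.
Writing $\cB$ for the class of bipartite graphs, we obtain
$$ \Dist(G,\cP)=D+\Dist(F,\cB)+O(N^{2-\delta}). $$
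Let $F$ be obtained from a graph $\Gamma$ by replacing each vertex
with an independent set of size $N_0$. Averaging over transversals
shows that $\Dist(F,\cB)=N_0^2\,\Dist(\Gamma,\cB)$, and
$\Dist(\Gamma,\cB)$ determines the size of a maximum cut of
$\Gamma$. Taking $N_0$ to be a large power of $|V(\Gamma)|$ shows
that $\cP$ is hard. So this case does not occur.

\step{Case 3: $k=2$, and every gray pair of an admissible pattern
joins a black vertex to a white one.}
Now $\cP$ contains all split graphs. By (B), applied to the zero
row over a single vertex, we have:
\begin{enumerate}
\item[(C)] In an admissible pattern, the vertices that are gray to
a vertex $s$ form a constant pattern of the color opposite to that
of $s$. In particular, both ends of a gray pair are rigid.
\end{enumerate}
Suppose that $\cP$ is not easy. By complementation, we may assume
that it contains $\comp{K_{t,t}}$ for all $t$. Then the pattern on
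two black vertices $z,z'$ with entry $-1$ between them is
admissible. We derive a contradiction.

Start with $C=\{z,z'\}$. If $C$ can be extended by a vertex gray to
$z$, add such a vertex to $C$. Then do the same for $z'$. If $C$
still has no gray pair but some extension has one, add that pair.

All vertices of $C$ are now rigid. By (C), we need only consider a
vertex $v\in\{z,z'\}$ that lies in no gray pair. If the cell of
$\rho_v$ had a gray pair, its black end could replace $v$. Its
white end would then extend $C$ by a vertex gray to $v$, contrary
to the construction. So by (B), any member of this cell together
with a duplicate of $v$ is constant, and $v$ is rigid.

A rigid vertex stays rigid when $C$ is enlarged. Every vertex that
we add below lies in a gray pair or has row $\rho_z$, so it is
rigid too. Thus the rigidity condition of Definition~\ref{dFRAME}
will always hold.

We use the following operation twice. Suppose that we are given
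weights, a target $p$ and a sign $e$. Consider the extensions of
$C$ by two vertices $\hat z,a'$ in which $\hat z$ has row $\rho_z$
and the entry of $\hat za'$ is $e$. Choose one in which the cost
$d$ of the row of $a'$ is least. If $d>0$, add $\hat z$ to $C$,
with weight $d$ and $p(\hat z)=(1+e)/2$. If $d=0$, leave $C$
unchanged. We call this {\bf balancing} with sign $e$.

After balancing, every feasible row costs at least $d$. Indeed, if
$d>0$, a row with entry $-e$ at $\hat z$ pays $d$ there. Any other
feasible row pays at least $d$ on the old vertices, by
Fact~\ref{fPATTERN} and the choice of $d$. So the row of $a'$ is
optimal, and so is every feasible row that costs nothing on the old
vertices.

Suppose first that no extension of $C$ has a gray pair. Take unit
weights and the target $p^{\rho_z}$, and balance with sign $-1$.
This is possible, since we may duplicate $z$ and $z'$. Use the
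resulting target for both labels. The link has no gray pair and
contains the nonconstant pattern on $\hat z,a'$. This contradicts
(A).

Hence $C$ has a gray pair. Let $s$ be its white end, and call a
feasible row with entry $0$ at $s$ an {\bf $s$-row}. By (C),
vertices with $s$-rows are black and are joined to each other by
entries $1$. In particular, an $s$-row has nonzero entries at $z$
and $z'$. If some $s$-row has entry $-1$ at one of them, say at
$z$, add a vertex with this row to $C$ and let it take over the
name $z'$. We now have one of two situations:
\begin{enumerate}
\item[(I)] $\rho_{z'}$ is an $s$-row;
\item[(II)] every $s$-row has entry $1$ at both $z$ and $z'$.
\end{enumerate}
Since $C(z,z')=-1$, the row $\rho_z$ is not an $s$-row in either
situation. In (II), neither is $\rho_{z'}$.

Let $q$ be the present order of $C$. Give $s$ weight $\Lambda=3q+1$
and give the other vertices weight $1$. To define $p_1$, start with
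$p^{\rho_z}$, and let $d_1\leq q$ be the least cost of an $s$-row.
Change the target at $s$ to $d_1/\Lambda$ or $1-d_1/\Lambda$, so
that $\rho_z$ costs exactly $d_1$. A row whose entry at $s$ is
opposite to that of $\rho_z$ costs at least $\Lambda-d_1>d_1$. So
$\rho_z$ and the cheapest $s$-rows are $1$-optimal, and any other
$1$-optimal row is obtained from $\rho_z$ by changing entries to
$0$. By (C), Fact~\ref{fPATTERN} and the rigidity of $z$, every
vertex with a $1$-optimal row is black.

Extend $C$ by a vertex $a$ with a cheapest $s$-row. If the entry of
$az$ were $-1$, then the frame on $C$ with $p_2=p_1$ would
contradict (A). So this entry is $1$. Add $a$ to $C$, with weight
$1$ and $p_1(a)=1$. The rows $\rho_z$ and $\rho_a$ still cost
$d_1$, and each $1$-optimal row restricts to an old $1$-optimal
row.

In situation (II), define $p_2$ from $z'$ over the enlarged $C$
exactly as $p_1$ was defined from $z$. The least cost of an $s$-row
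is again at most $q$. Extend $C$ by a vertex $a'$ with a cheapest
$s$-row for $p_2$, and by a duplicate $\hat z$ of $z$. The rows of
$z'$ and $a'$ are $2$-optimal, and every vertex with a $2$-optimal
row is black.

In situation (I), start with $p_2=p^{\rho_{z'}}$ and balance with
sign $1$, obtaining $\hat z$ and $a'$. Duplicates of $z$ and $a$
show that this is possible and that $d\leq q<\Lambda/3$. The rows
of $z'$ and $a'$ are $2$-optimal. A nonzero entry at $s$ costs at
least $\Lambda/3$, so all $2$-optimal rows are $s$-rows. If $\hat
z$ was added to $C$, put $p_1(\hat z)=1$. The rows of $\hat z$ and
$a$ then have entry $1$ at $\hat z$, so they still cost $d_1$, and
each $1$-optimal row restricts to an old one.

In both situations, all vertices of all members of the link are
black, so the link has no gray pair. After duplicating those of the
four vertices that lie in $C$, we find a member of the link with
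vertices $\hat z,a$ of label $1$ and $z',a'$ of label $2$. The
entry of $\hat zz'$ is $-1$, and the entries of $\hat za'$, $az'$
and $aa'$ are $1$. This submatrix is nonadditive. By
Theorem~\ref{tLINK}, $\cP$ is hard, which is the desired
contradiction. \proofend

\section{Easy properties}
\label{easy}

We use the following structure theorem.

\begin{theorem}[Chudnovsky, Seymour~\cite{CS}]
\label{tCS}
Let $H_1$ be a disjoint union of cliques and let $H_2$ be a
complete multipartite graph. There is an $r$ such that the vertex
set of every graph with no induced $H_1$ and no induced $H_2$ can
be partitioned into a set $A$ with no clique of size $r$ and a set
$A'$ with no independent set of size $r$.
\end{theorem}

\noindent{\it Proof of Theorem~\ref{tEASY}.}
Let $t$ be as in Definition~\ref{dEASY}, and let $G'\in\cP$ have
$n$ vertices. Apply Theorem~\ref{tCS} with $H_1=\comp{K_{t,t}}$ and
$H_2=K_{t,t}$. By Ramsey's theorem, there is a constant $r'$ such
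that any $r'$ vertices of $A$ include an independent set of size
$t$. As $G'$ has no induced $K_{t,t}$, the graph $G'[A]$ has no
subgraph $K_{r',r'}$. By Lemma~\ref{lERDOS}, it has
$O(n^{2-\delta})$ edges. In the same way, $G'[A']$ has
$O(n^{2-\delta})$ nonedges. So every member of $\cP$ is within
distance $O(n^{2-\delta})$ of a split graph.

In case (a) of Definition~\ref{dEASY}, it follows that
$\Dist(G,\cP)$ is within $O(n^{2-\delta})$ of the distance from $G$
to the split graphs. Making a set $S$ a clique and its complement
independent takes $\binom{|S|}2+e(G)-\sum_{v\in S}\deg(v)$ changes.
So, as in~\cite{HS}, if $d_1\geq\cdots\geq d_n$ are the degrees of
$G$, this distance is
$$ \min_{0\leq i\leq n}\left\{\binom i2+e(G)
-(d_1+\cdots+d_i)\right\}. $$

In case (b), one of $A$ and $A'$ has bounded size. Otherwise $A$
contains a large independent set and $A'$ contains a large clique,
and the bipartite Ramsey theorem gives an induced $K_t\cup E_t$ or
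its complement. If $A'$ has bounded size, then $G'$ has
$O(n^{2-\delta})$ edges and an independent set whose size tends to
infinity with $n$. For large $n$, this is possible only if $\cP$
contains all edgeless graphs. The case in which $A$ has bounded
size is symmetric. Consider the number $e(G)$ if $\cP$ contains all
edgeless graphs, and the number $\binom n2-e(G)$ if it contains all
complete graphs. The least of the numbers considered is within
$O(n^{2-\delta})$ of $\Dist(G,\cP)$. \proofend

\bigskip
\noindent{\bf Conclusions}

Unless ${\rm P}={\rm NP}$, the formula of Hammer and Simeone is
essentially the only one of its kind. If the editing distance to a
nontrivial hereditary property can be computed in polynomial time,
then up to $O(n^{2-\delta})$ it is one of four functions: the
number of edges, the number of nonedges, the smaller of these two,
or the distance to the split graphs.

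Our theorems do not decide the complexity of computing the distance
{\em exactly} for an easy property. Both behaviors occur there,
already when a single forest is forbidden as a
subgraph~\cite{GLS1}. It would also be natural to look for a
similar classification for the multicolored editing problem
proposed in~\cite{AKM}.

\section{Appendix: Random and pseudorandom graphs}

\noindent{\it Proof of Lemma~\ref{lRAMSEY}.}
Choose $r$ so that some pair of $r$-sets is $R$-universal. Consider
a uniformly random bipartite graph with $m$ vertices on each side.
There are at most $m^{2m}$ ways to choose a family of $\lfloor
m/(2r)\rfloor$ disjoint $r$-sets on each side. For each choice, the
probability that no pair of chosen sets, one from each side, is
$R$-universal is at most $(1-2^{-r^2})^{\lfloor m/(2r)\rfloor^2}$.
So for large $m$, there is a bipartite graph in which every choice
contains an $R$-universal pair. Take $R'=m$, and find this graph
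between $A$ and $A'$. If $m$ is large, repeated use of Ramsey's
theorem gives $\lfloor m/(2r)\rfloor$ disjoint monochromatic
homogeneous $r$-sets on each of its sides. \proofend

\noindent{\it Proof of Lemma~\ref{lRANDOM}.}
Choose a prime $\pi\in[n^2,2n^2]$, and assign distinct elements of
${\mathbb F}_\pi$ to the pairs in $V$. Put $r=6h+8$, and take a
uniformly random polynomial over ${\mathbb F}_\pi$ of degree less
than $rh$. Make $xy$ an edge if the value of the polynomial at
$xy$, regarded as an element of $\{0,\ldots,\pi-1\}$, is less than
$\theta(x,y)\pi$. Then (i) holds, and the edges are $rh$-wise
independent.

In a sum of the form (ii), the terms with $y\in S$ vanish. The
others are bounded by $1$, are $r$-wise independent, and have means
of absolute value at most $1/\pi$. The $r$th central moment of the
sum is therefore $O(n^{r/2})$. By Markov's inequality, each of the
$O(n^{h+1})$ conditions in (ii) fails with probability
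$O(n^{-r/6})$. So some polynomial satisfies all of them, and we
find one by trying all $\pi^{rh}$ polynomials.

By (ii), the square of the matrix $\xi$ has off-diagonal entries of
absolute value at most $n^{2/3}$. Its diagonal entries are at most
$n$. So $\xi$ has operator norm at most $2n^{5/6}$, which gives
(iii).

For (iv), first consider a bipartite graph whose sides $A,A'$ do
not form an $R$-universal pair. Put $d=d(R)$ and
$\epsilon=n^{-1/(6d+6)}$. By Lemma~\ref{lPACK}, there are at most
$\epsilon^{-d}$ vertices of $A$ such that the neighborhood of each
vertex of $A$ differs from one of theirs in at most $\epsilon n$
places. So, up to $\epsilon n^2$ pairs, the graph is an
edge-disjoint union of at most $\epsilon^{-d}$ complete bipartite
graphs. By (iii), the sum of $\xi$ over its edges has absolute
value at most
$$ \epsilon n^2+2\epsilon^{-d}n^{11/6}=3n^{2-1/(6d+6)}. $$
For a general graph with no $R$-universal pair, the sum over all
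edges is twice the expected sum over the edges that cross a
uniformly random bipartition. \proofend

\end{document}
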